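\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\\}

\begin{document}
\title{Intertwiners of arbitrary order for spherical $\alpha^2$-dynamos:\\
One exceptional family and a spectral no-go theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"unther and Stefani showed that first-order intertwining operators
cannot produce isospectral spherical $\alpha^2$-dynamos, and they
asked about higher orders. It is shown here that their no-go theorem
fails at order two: the profiles
$a(R^2-r^2)^{1/2}\pm(R^2-r^2)^{-1/2}$ satisfy their factorization
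Ansatz for every angular mode number $l$. Up to signs, these are the
only different profiles which are intertwined for all $l$ by
differential operators of any fixed order. The underlying
isospectrality problem is then settled without any Ansatz. For
idealized as well as vacuum boundary conditions, the spectra for an
arbitrary infinite set of mode numbers determine a bounded real
profile up to one overall sign.
\end{abstract}

\section{Introduction}

The spherical $\alpha^2$-dynamo is a basic model of magnetic field
generation in mean-field magnetohydrodynamics (MHD) \cite{KR}. Its
growth rates depend on a single function, the helical turbulence
profile $\alpha(r)$. Stefani and Gerbeth \cite{SG} found numerically
that quite different profiles can have almost the same leading growth
rates, and they asked whether exactly isospectral profiles exist.

Let us first fix the operator. After multiplication by $r$, the
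poloidal and toroidal scalars $(u,v)$ of a mode with angular number
$l\ge1$ solve the eigenvalue problem on $(0,1)$ for
\begin{equation}\label{H}
\hat H_l[\alpha]=\begin{pmatrix}-Q[1]&\alpha\\ Q[\alpha]&-Q[1]\end{pmatrix},
\qquad Q[\gamma]=-\partial_r\gamma\partial_r+\gamma V,\qquad
V=\frac{l(l+1)}{r^2}.
\end{equation}
They are regular at the origin and satisfy one of the boundary
conditions
\begin{equation}\label{bc}
u(1)=v(1)=0\quad\mbox{(idealized)},\qquad
u'(1)+lu(1)=v(1)=0\quad\mbox{(vacuum)}.
\end{equation}
Conjugation by $\diag(1,-1)$ replaces $\alpha$ by $-\alpha$ and
preserves \rf{bc}. The overall sign of the profile is therefore
invisible in the spectrum.

In quantum mechanics, isospectral operators are commonly built by
Darboux transformations \cite{MS}. G\"unther and Stefani \cite{GS}
tested this method on \rf{H}. They observed the symmetry
$\hat H=\hat H^\sharp:=J\hat H^\dagger J$, where $J$ exchanges the two
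components, and proposed the Ansatz
\begin{equation}\label{ansatz}
\hat H_{l_0}[\alpha_0]-E=-\hat A\hat A^\sharp,\qquad
\hat H_{l_1}[\alpha_1]-E=-\hat A^\sharp\hat A .
\end{equation}
Their no-go theorem states that \rf{ansatz} has no solution with
$\hat A$ of first order. The proof derives $l_1=l_0+1$ and then uses
the requirement that the profiles do not depend on $l$. They left open
both the case of higher orders and the isospectrality problem itself.

Later work on \rf{H} has treated perturbations of constant profiles
\cite{GK}, a class of profiles for which the system decouples
\cite{GSS}, and eigenvalue bounds \cite{GLT}. We know of no later
result on either of the two open questions. The closest uniqueness
results concern scalar radial Schr\"odinger operators
\cite{CS,RS,GGHN}. In particular, it is proved in \cite{GGHN} that the
Dirichlet spectra for a set of angular momenta obeying a M\"untz
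condition determine the potential.

In the present paper we answer both questions. In section \ref{fact}
we solve \rf{ansatz} with a second-order operator $\hat A$, for every
$l_0=l_1$ and the profiles
\begin{equation}\label{exc}
\alpha_\pm=a\rho\pm\frac1\rho,\qquad \rho=\sqrt{R^2-r^2}.
\end{equation}
Thus the no-go theorem does not extend to higher orders as it stands.

In sections \ref{cons} and \ref{class} we find its correct extension.
We drop the factorization and keep only its consequence
\begin{equation}\label{inter}
\hat H_{l_0}[\alpha_0]\,\hat A=\hat A\,\hat H_{l_1}[\alpha_1],\qquad
\hat A\neq0,
\end{equation}
where $\hat A$ is any matrix differential operator of order at most
$n$. As in \cite{GS}, the profiles are kept fixed while the mode
numbers vary, but finitely many of these suffice. We prove that if
\rf{inter} can be solved for more than $16(n+4)^2$ pairs with the same
difference $l_0-l_1$, then either $\alpha_0=\pm\alpha_1$, or $l_0=l_1$
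and the profiles are, up to signs, those in \rf{exc}.

In section \ref{nogo} we turn to the spectra. We show that two bounded
measurable real profiles with the same spectra for infinitely many mode
numbers agree up to sign. No positivity of the profiles and no density
condition on the mode numbers is needed. For profiles of bounded
variation, a bounded number of eigenvalues may even be discarded in
each spectrum. This excludes isospectral dynamos by whatever method
they might be constructed.

Section \ref{conclu} lists what remains open. Two auxiliary
calculations are given in the appendices.

\section{A $J$-symmetric factorization of second order\label{fact}}

For a real function $\gamma(r)$ we introduce
$$
N[\gamma]=\begin{pmatrix}0&\gamma\\ Q[\gamma]&0\end{pmatrix},\qquad
X=\begin{pmatrix}r\partial_r&0\\0&r\partial_r+1\end{pmatrix}.
$$
Then $\hat H_l[\alpha]=-Q[1]+N[\alpha]$, $N[\gamma]^\sharp=N[\gamma]$
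and $X^\sharp=-X$. The scaling relation
$[r\partial_r,Q[\gamma]]=Q[r\gamma']-2Q[\gamma]$ gives
$[X,N[\gamma]]=N[r\gamma'-\gamma]$. For the function $\rho$ in
\rf{exc} we have $r\rho'-\rho=-R^2/\rho$ and
$$
\rho\,Q[\rho]-(r\partial_r)^2
=(-\rho^2\partial_r^2+r\partial_r+\rho^2V)-(r^2\partial_r^2+r\partial_r)
=R^2Q[1]-l(l+1).
$$
Together with the adjoint of the last identity, this yields
$$
[X,N[\rho]]=-R^2N[1/\rho],\qquad N[\rho]^2-X^2=R^2Q[1]-l(l+1).
$$
Now put
\begin{equation}\label{A}
\hat A=\frac1R\left(N[\rho]+X-\frac{aR^2}2\right),\qquad
E=\frac{a^2R^2}4-\frac{l(l+1)}{R^2}.
\end{equation}
The products $\hat A\hat A^\sharp$ and $\hat A^\sharp\hat A$ are equal
to
$$
\frac1{R^2}\left\{\Big(N[\rho]-\frac{aR^2}2\Big)^2-X^2\pm[X,N[\rho]]\right\}
=E+Q[1]-N[a\rho\pm1/\rho].
$$
We have obtained the following result.

\head{Proposition (second-order factorization):}
{\it For all $l$, $a\in\RR$ and $R\ge1$, the operator \rf{A} solves
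\rf{ansatz}, and hence \rf{inter}, with $l_0=l_1=l$,
$\alpha_0=\alpha_+$ and $\alpha_1=\alpha_-$.}

\medskip
If $R>1$ and $a(R^2-1)>1$, both profiles are positive and analytic on
$[0,1]$, so that they meet all assumptions of \cite{GS}. An example is
the pair $(5-r^2)/\sqrt{4-r^2}$ and $(3-r^2)/\sqrt{4-r^2}$.

With $\cos\phi=r/R$, the profiles satisfy
$\alpha_++\alpha_-=2aR\sin\phi$ and $\alpha_--\alpha_+=2\phi'$. This
is the classical B\"acklund relation of the modified Korteweg--de
Vries (KdV) equation \cite{Wad}, which belongs to the case $V=0$. The
point here is that one particular $\phi$ is compatible with the
centrifugal term for all $l$.

\section{Consistency conditions for intertwiners of arbitrary
order\label{cons}}

In this and the next section the profiles are real and $C^\infty$ on
the open interval $(0,1)$. The coefficients of $\hat A$ are smooth
complex matrices which may depend on the mode numbers in any way. No
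boundary conditions are imposed. We fix $n$ and $m=l_0-l_1$, write
$l_{0,1}+\frac12=\nu\pm\frac m2$, and assume that \rf{inter} has a
solution of order at most $n$ for more than $16(n+4)^2$ values of
$\nu$.

\head{\ref{cons}.1 Dependence on the mode number}
We use the substitution $v\mapsto v-\alpha u/2$ of \cite{GSS}. With
$\lambda=-k^2$ and $y_\pm=ku\pm(v-\alpha u/2)$, the equation
$\hat H_l[\alpha](u,v)^T=\lambda(u,v)^T$ becomes
\begin{equation}\label{y}
y_\epsilon''+\Pi[\epsilon\alpha]\,y_\epsilon
=-\epsilon\frac{\beta[\alpha]}{2k}\,y_{-\epsilon},\qquad\epsilon=\pm,
\end{equation}
where
$$
\Pi[\alpha]=k^2-V+k\alpha+\frac{\alpha^2}2+\frac{\beta[\alpha]}{2k},
\qquad \beta[\alpha]=\frac{\alpha''}2+\frac{\alpha^3}4 .
$$
We write the two systems for $(l_0,\alpha_0)$ and $(l_1,\alpha_1)$ as
$y''=U_0y$ and $y''=U_1y$.

The leading coefficient of $\hat H_{l_1}[\alpha_1]$ is invertible.
Hence $\hat A=\sum_{j\le n/2}A_j\hat H_{l_1}[\alpha_1]^j$ with $A_j$ of
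order at most one, and on solutions $\hat A$ acts as
$\sum\lambda^jA_j$. It therefore induces a non-zero map
\begin{equation}\label{transfer}
y\mapsto Py'+Sy,\qquad P=\sum_{j=-2}^{n+1}P_j(r)k^j,\qquad
S=\sum_{j=-2}^{n+1}S_j(r)k^{j+1},
\end{equation}
which takes solutions of system 1 to solutions of system 0. We call
any such map a transfer map. The conditions on $P$ and $S$ are
\begin{equation}\label{PS}
2S'+P''=U_0P-PU_1,\qquad S''+2P'U_1+PU_1'=U_0S-SU_1 .
\end{equation}

Take the coefficient of $k^{j+1}$ in the first equation and of
$k^{j+2}$ in the second. They form a linear first-order system for
$(P_j,S_j)$ whose homogeneous part does not contain $\nu$. The
inhomogeneous part involves only pairs of higher index, with factors
of degree at most two in $\nu$. We solve these systems for
$j=n+1,\ldots,-2$ in terms of $8(n+4)$ initial values at a fixed
point. The remaining content of \rf{PS} is then a family of
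homogeneous linear equations for the initial values, with coefficients
of degree at most $2(n+4)$ in $\nu$.

A non-zero solution exists precisely when all minors of size $8(n+4)$
vanish. These are polynomials in $\nu$ of degree at most $16(n+4)^2$,
so by our assumption they vanish identically. Hence {\it a transfer
map exists for every $\nu\in\CC$}. We shall use this for
$\nu\to\infty$ and later for $\nu=\frac12$.

\head{\ref{cons}.2 Limiting behavior at $\nu\to\infty$}
Fix $0<r_1<r_2<1$ and put $k=\nu/b$, where $b$ ranges over a compact
interval $B\subset(0,r_1)$. Let $\cF$ be the field of rational
functions of $b$ and $s_i=(r_i^2-b^2)^{1/2}$, $i=1,2$. Its elements
have the form $(p_0+p_1s_1+p_2s_2+p_3s_1s_2)/p_4$ with polynomials
$p_i(b)$.

A continuous function which is the pointwise limit, on an interval, of
such elements with bounded degrees belongs to $\cF$. Indeed, normalize
$(p_0,\ldots,p_4)$ and pass to a convergent subsequence. The limit of
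$p_4$ is non-zero because $1,s_1,s_2,s_1s_2$ are linearly independent
over $\CC(b)$.

For $\Pi=\Pi[\epsilon\alpha_j]$ with mode number $l_j$, expand the WKB
momentum
\begin{equation}\label{omega}
\Pi^{1/2}+\tfrac12\Pi^{-1/4}(\Pi^{-1/4})''
\end{equation}
in powers of $1/k$ at fixed $b$, and let $\omega=\omega_j^\epsilon$ be
the sum of the terms up to $k^{-2}$. It is real, and
$\omega^2-\omega^{1/2}(\omega^{-1/2})''=\Pi+O(k^{-2})$. By \rf{y}, the
four amplitudes
$$
Y_{\epsilon\tau}=\omega^{1/2}y_\epsilon
-i\tau\left[\omega^{-1/2}y_\epsilon'-(\omega^{-1/2})'y_\epsilon\right],
\qquad\epsilon,\tau=\pm,
$$
satisfy $Y_{\epsilon\tau}'=i\tau\omega Y_{\epsilon\tau}$ up to linear
error terms. The coefficients of these terms are $O(k^{-3})$ for
amplitudes with the same $\epsilon$, and $O(k^{-2})$ for the other two.

In the amplitudes, a transfer map is a $4\times4$ matrix
$\Theta(r,b)$. Its entry $\theta$ in row $(\epsilon,\tau)$ and column
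$(\epsilon',\tau')$ obeys
\begin{equation}\label{theta}
\theta'=i(\tau\omega_0^\epsilon-\tau'\omega_1^{\epsilon'})\theta
+O(k^{-2})\max|\tilde\theta|+O(k^{-3})\|\Theta\|,
\end{equation}
where $\tilde\theta$ runs over the entries with the opposite value of
$\epsilon\epsilon'$.

On the Cauchy data $(y,y'/\nu)$ the same map is a Laurent polynomial
in $b$ of bounded degree. We normalize its largest coefficient at
$r_1$ to have norm one. The matrix taking these data to $\nu^{-1/2}Y$
has an invertible limit. By \rf{theta}, $\Theta$ is bounded on
$[r_1,r_2]\times B$, so the Laurent coefficients at $r_2$ are bounded
too. Along a subsequence, $\Theta(r_1,\cdot)$ and $\Theta(r_2,\cdot)$
thus converge uniformly to analytic limits, and the first limit is not
zero.

We call an entry {\it persistent} if its limit at $r_1$ does not
vanish identically, and we shrink $B$ so that these limits have no
zeros. All other entries are $o(1)$ on $[r_1,r_2]\times B$. For a
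persistent entry,
\begin{equation}\label{ratio}
\frac{\theta(r_2,b)}{\theta(r_1,b)}
=\exp\left[i\int_{r_1}^{r_2}
(\tau\omega_0^\epsilon-\tau'\omega_1^{\epsilon'})\,dr\right]+O(k^{-2}).
\end{equation}
If $\tau\ne\tau'$, the phase varies over $B$ by an amount of order
$\nu$, which is incompatible with uniform convergence. So
$\tau=\tau'$. We write
$$
\int_{r_1}^{r_2}(\omega_0^\epsilon-\omega_1^{\epsilon'})\,dr
=\Gamma_1(b)+k^{-1}\Gamma_2(b)+k^{-2}\Gamma_3(b).
$$
The square of the left-hand side of \rf{ratio} belongs to $\cF$ and
has bounded degree. We take its limit. Then we divide by this limit,
subtract one, multiply by $k$ and take the limit again. This gives
\begin{equation}\label{G12}
e^{2i\Gamma_1}\in\cF,\qquad\Gamma_2\in\cF .
\end{equation}
If all persistent entries have the same $\epsilon\epsilon'$, the error
in \rf{ratio} is $o(k^{-2})$, and one more step gives
\begin{equation}\label{G3}
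\Gamma_3\in\cF .
\end{equation}

\head{\ref{cons}.3 Evaluation of the phase integrals}
We pass to $t=r^2$, $t_i=r_i^2$, denote $\partial_t$ by a dot, and put
$$
\cI[f](x)=\int_{t_1}^{t_2}\frac{f(t)\,dt}{s},\qquad s=\sqrt{t-x}.
$$
The sign $\simeq$ denotes equality modulo $\cF$ at $x=b^2$. The
boundary terms in the following partial integrations all belong to
$\cF$. In particular, $\partial_x\cI[f]\simeq\cI[\dot f]$.

For $V=k^2x/r^2$ and $\xi=s/r$, the expansion of \rf{omega} is
\begin{align*}
&k\xi+\frac\alpha{2\xi}
+\frac1k\left[\frac{\alpha^2}{4\xi}-\frac{\alpha^2}{8\xi^3}
+\frac{(\xi^{-1/2})''}{2\xi^{1/2}}\right]\\
&\quad+\frac1{k^2}\left[\frac{\alpha^3(1-\xi^2)^2}{16\xi^5}
+\frac{\alpha''}{8\xi}-\frac{\alpha(\xi^{-1/2})''}{8\xi^{5/2}}
-\frac{(\alpha\xi^{-5/2})''}{8\xi^{1/2}}\right]+O(k^{-3}).
\end{align*}
Let $\Omega_j(x)$ be the integral over $[r_1,r_2]$ of the coefficient
of $k^{1-j}$. Using
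$$
(\xi^{-1})''=\frac{3xr}{s^5},\qquad
\xi^{-5/2}(\xi^{-1/2})''=\frac{3xr}{2s^5}+\frac{5x^2r}{4s^7},
$$
we find $\Omega_1=\frac14\cI[\alpha]$ and
\begin{align*}
\Omega_2-\Omega_2|_{\alpha=0}
&=\frac1{16}\int_{t_1}^{t_2}\alpha^2\Big(\frac2s-\frac t{s^3}\Big)dt
\simeq-\frac18\cI[t\partial_t\alpha^2],\\
\Omega_3&\simeq\frac{x^2}{32}\int_{t_1}^{t_2}
\Big(\frac{\alpha^3}{s^5}-\frac{5\alpha}{s^7}\Big)dt
=\frac{x^2}{24}\left(\partial_x^2\cI[\alpha^3]
-2\partial_x^3\cI[\alpha]\right).
\end{align*}

We fix a persistent entry and rename $\epsilon\alpha_0$,
$\epsilon'\alpha_1$ as $\alpha_0$, $\alpha_1$. Let
\begin{equation}\label{gd}
\alpha_{0,1}=g\pm d,\qquad h=gd,\qquad q=3g^2d+d^3 .
\end{equation}
The two systems correspond to $x=b^2\pm mb/k+(m^2-1)/(4k^2)$. We
expand about $x=b^2$ and separate the even and odd parts in $b$. This
is legitimate because the $\Gamma_j$ are analytic for $|b|<r_1$ and
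$\cF$ is invariant under $b\mapsto-b$.

All contributions of $\Omega_0$ are odd. The even part of $\Gamma_1$
is $\frac12\cI[d]$, so that \rf{G12} gives $\exp(2i\cI[d])\in\cF$. In
particular all derivatives of $\cI[d]$ lie in $\cF$. Next,
$$
\Gamma_2^{\rm even}\simeq-\tfrac12\cI[t\dot h],\qquad
\Gamma_2^{\rm odd}\simeq\tfrac12mb\,\cI[\dot g],\qquad
\Gamma_3^{\rm even}\simeq\tfrac1{12}b^4\,\cI[\ddot q].
$$
For the last relation, note that $\Omega_1$ contributes to $\Gamma_3$
only through derivatives of $\cI[d]$, and $\Omega_2$ only through an
odd term.

These Abel integrals are inverted in Appendix \ref{abel}. To state the
result, put $\rho_c=\sqrt{c-t}$ for $c\in\CC\setminus[t_1,t_2]$. For
odd $j$, let $\cE_j$ be the linear span of the polynomials in $t$ and
of all functions $\rho_c^{-j},\rho_c^{-j-2},\rho_c^{-j-4},\ldots$ We
obtain the consistency conditions
\begin{align}
d&=\sum_{c\in C}\varkappa_c\rho_c^{-1},\qquad
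C\mbox{ finite},\quad\varkappa_c\in\RR\setminus\{0\},\label{C1}\\
t\dot h&\in\cE_3,\qquad m\dot g\in\cE_3 .\label{C2}
\end{align}
A persistent entry with the opposite $\epsilon\epsilon'$ exchanges the
roles of $g$ and $d$. Hence either $g$ is also of the form \rf{C1}, or
\rf{G3} applies and gives $\ddot q\in\cE_3$, that is,
\begin{equation}\label{C3}
q\in\cE_{-1}.
\end{equation}

\section{Classification theorem\label{class}}

We assume that neither $g$ nor $d$ vanishes identically on
$[r_1,r_2]$, and proceed in two steps:
\begin{itemize}
\item[1.] The conditions \rf{C1}--\rf{C3} force $m=0$ and leave two
explicit classes of profiles.
\item[2.] The transfer map at $l_0=l_1=0$ eliminates one class and
reduces the other to \rf{exc}.
\end{itemize}

\head{\ref{class}.1 Solution of the algebraic conditions}
Let $\KK$ be the field generated over $\CC(t)$ by the finitely many
$\rho_c$ which occur. The products of distinct $\rho_c$ form a basis
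of $\KK$, and each sign change $\rho_c\mapsto-\rho_c$ is an
automorphism. Identities in $\KK$ hold for all complex $t$ and all
choices of branches.

Suppose that $g$ is of the form \rf{C1}. Then $h$ is invariant under
the simultaneous change of all signs, so that $t\dot h$ is a
polynomial by \rf{C2}. Since $h=O(1/t)$ at infinity, we get $h=0$,
contrary to our assumption. Therefore \rf{C3} holds.

By \rf{gd},
\begin{equation}\label{quartic}
3h^2+d^4=dq .
\end{equation}
Thus $h^2$ and $\dot h$ lie in $\KK$, and so does $h$. Comparison with
\rf{C2} gives $h=h_\circ+\sum h_c$ with $h_\circ\in\CC(t)$ and
$h_c\in\rho_c\CC(t)$. The operator $t\partial_t$ removes no finite
pole and preserves a half-integer order at infinity. Hence $h$ itself
belongs to $\cE_3$.

The right-hand side of \rf{quartic} is bounded at infinity, so the
polynomial $h_\circ$ is constant. If $c\notin C$, the part of
\rf{quartic} which is even in $\rho_c$ shows that $h_c^2$ is
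holomorphic at $t=c$. Hence $h_c=0$.

Now let $c\in C$. Write $d=d_c+d_*$, $h=h_c+h_*$, $q=q_c+q_*$, where
the first terms are odd in $\rho_c$ and the starred terms are
holomorphic at $t=c$. The even part of $q=3h^2/d+d^3$ is
\begin{equation}\label{even}
q_*=3\,\frac{2h_ch_*d_c-(h_c^2+h_*^2)d_*}{d_c^2-d_*^2}
+3d_c^2d_*+d_*^3 .
\end{equation}
Suppose that $d_*(c)\neq0$. If $h_c\ne0$, it has a pole of order at
least three in $\rho_c$, and the pole of $-3h_c^2d_*/d_c^2$ is
stronger than all others in \rf{even}. If $h_c=0$, the term
$3d_c^2d_*$ is the only one with a pole. Both cases are impossible, so
$d_*(c)=0$ for every choice of branches. This can happen only if
$C=\{c\}$.

Consequently $d_*=0$, and \rf{even} says that $6h_ch_\circ/d$ is a
polynomial. It follows that $h_ch_\circ=0$. Since $d$ and
$\varkappa=\varkappa_c$ are real, we have $c=R^2$ with $R>r_2$. We
arrive at $d=\varkappa/\rho$ and one of the forms
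\begin{equation}\label{two}
{\rm(a)}\quad g=\sum_{j=1}^pa_j\rho^{-2j},\ \ a_p\neq0,\qquad\qquad
{\rm(b)}\quad g=a\rho,\ \ a\ne0,
\end{equation}
with real coefficients. In both cases $\dot g\notin\cE_3$, so that
\rf{C2} forces $m=0$.

\head{\ref{class}.2 Continuation to $l=0$}
As $m=0$, the value $\nu=\frac12$ gives a transfer map between two
systems with $V=0$. Such a system splits. For $\lambda\neq0$ the
functions
$$
\varphi_\pm=\exp\Big(\pm\frac i2\int\alpha\,dr\Big)
\,(v'-\alpha u'\pm i\lambda u)
$$
transform it into the two scalar equations
$$
\varphi_\pm''=(\lambda+W[\pm\alpha])\varphi_\pm,\qquad
W[\alpha]=\frac i2\alpha'-\frac14\alpha^2,
$$
with Miura potentials \cite{Miura}. The operators
$\partial_r\mp i\alpha/2$ map the solutions of either equation
bijectively onto those of the other.

One of the four blocks of the transfer map is non-zero. Composing it
with these operators if necessary, we obtain a non-zero map
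$\varphi\mapsto F\varphi'+(G-F'/2)\varphi$ from the solutions for
$W_1=W[\alpha_1]$ to those for $W_0=W[\alpha_0]$. Here $F$ and $G$ are
Laurent polynomials in $k$. Taking the even or the odd part and
multiplying by a power of $k$, we may assume that
$F=\sum_{j\ge0}F_j\lambda^j$ and $G=\sum_{j\ge0}G_j\lambda^j$ are
polynomials. With
$$
\Delta=W_0-W_1=id'-gd,\qquad
\bar W=\tfrac12(W_0+W_1)=\tfrac i2g'-\tfrac14(g^2+d^2),
$$
substitution into the scalar equations gives
\begin{equation}\label{rec}
2G_j'=\Delta F_j,\qquad
4F_{j-1}'=F_j'''-4\bar WF_j'-2\bar W'F_j+2\Delta G_j,\qquad F_{-1}=0.
\end{equation}

The profiles \rf{two} continue analytically up to $r=R$, where they
have Laurent expansions in $\eta^{1/2}$, $\eta=R-r$. Integrating
\rf{rec} from the highest index downwards, we see that all $F_j$ and
$G_j$ are polynomials in $\ln\eta$ whose coefficients are such Laurent
series. The coefficients of the highest power of $\ln\eta$ which
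occurs again solve \rf{rec}. We may therefore assume that there are no
logarithms. Also $F\neq0$, because $\Delta\ne0$.

{\it Case} (a). Here $\Delta$ has exact order $\eta^{-p-1/2}$, and
$\bar W\sim w\eta^{-2p}$ with $w\ne0$. For $p=1$ the constant $w$ is
not real. By \rf{rec}, the derivative of the highest non-zero $F_j$ is
a constant multiple of $\Delta$. So this $F_j$ has exact order
$\eta^e$ with $e=0$ or $e=\frac12-p$.

Suppose now that some $F_j\sim f\eta^e$ with $f\ne0$ and $e\le0$. Then
$\Delta G_j=O(\eta^{e-2p})$, and
$$
4F_{j-1}'=f\left[4w(e-p)\eta^{e-2p-1}-e(e-1)(e-2)\eta^{e-3}\right]
+o(\eta^{e-2p-1}).
$$
For $p>1$ the first term dominates. For $p=1$ the two terms cannot
cancel, because $w\notin\RR$. Hence $F_{j-1}$ has exact order
$\eta^{e-2p}$. By induction $F_{-1}\neq0$, which excludes case (a).

{\it Case} (b). We use the generating series of the KdV conserved
densities \cite{Miura},
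$$
\zeta_j=\sqrt\lambda+\frac{W_j}{2\sqrt\lambda}-\frac{W_j'}{4\lambda}
+\frac{W_j''-W_j^2}{8\lambda^{3/2}}+\ldots,
$$
which is the unique formal solution of $\zeta'+\zeta^2=\lambda+W_j$
with this leading term. The series $Z=F\zeta_1+G-F'/2$ is non-zero, as
its odd part in $\sqrt\lambda$ shows. By uniqueness,
$\zeta_0-\zeta_1=Z'/Z$.

After division of $Z$ by its leading term we may take the formal
logarithm. It follows that the coefficients of the negative powers of
$\sqrt\lambda$ in $Z'/Z$ are derivatives of Laurent series in
$\eta^{1/2}$. Hence $W_0^2-W_1^2$ has no $\eta^{-1}$ term. Up to a
derivative, $W[\alpha]^2$ equals $\alpha^4/16-\alpha'^2/4$, and so
$W_0^2-W_1^2$ equals
$$
\tfrac12gd(g^2+d^2)-g'd'
=\frac{a\varkappa}2\left[a^2\rho^2+\frac{\varkappa^2-1}{\rho^2}
+\Big(\frac r{\rho^2}\Big)'\right].
$$
We conclude that $\varkappa=\pm1$. The value $-1$ reduces to $+1$ on
changing the signs of $a$ and of both profiles.

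Finally we let $[r_1,r_2]$ exhaust $(0,1)$. One of the alternatives
$d=0$, $g=0$ or (b) recurs with the same signs. In the last one, $a$
and $R$ are already fixed by the first interval. Together with section
\ref{fact}, this proves the

\head{Classification theorem:}
{\it Let $\alpha_0,\alpha_1\in C^\infty(0,1)$ be real, and let $n\ge0$
and $m$ be integers. Suppose that \rf{inter} has a solution $\hat A$
of order at most $n$ for more than $16(n+4)^2$ pairs $(l_0,l_1)$ with
$l_0-l_1=m$. Then either $\alpha_0=\pm\alpha_1$, or $m=0$ and
$$
\alpha_0=\pm\Big(a\sqrt{R^2-r^2}+\frac1{\sqrt{R^2-r^2}}\Big),\qquad
\alpha_1=\pm\Big(a\sqrt{R^2-r^2}-\frac1{\sqrt{R^2-r^2}}\Big)
$$
with real $a\neq0$, $R\ge1$ and independent signs. Conversely, all
these pairs of profiles are intertwined for every $l_0=l_1$ by an
operator of order at most two.}

\medskip
In particular, the shift $l_1=l_0+1$ which arises at first order in
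\cite{GS} does not connect different positive profiles at any order.

\section{Spectral no-go theorem\label{nogo}}

From now on the profiles are arbitrary real functions in
$L^\infty(0,1)$, one of the boundary conditions \rf{bc} is fixed, and
$\nu=l+\frac12$.

Let $Q_D$ be the self-adjoint operator in $L_2(0,1)$ defined by the
form $\int(|f'|^2+V|f|^2)\,dr$ on $H^1_0$. In the idealized case we put
$Q_B=Q_D$ and $\iota=0$. In the vacuum case we put $\iota=1$, and
$Q_B$ is defined by the same form plus $l|f(1)|^2$ on
$\{f\in H^1:f(0)=0\}$. The eigenvalues of $Q_D$ and $Q_B$ are the
squares of the positive zeros of $J_\nu$ and $J_{\nu-\iota}$.

The domain of $\hat H_l[\alpha]$ consists of all $u\in{\cal D}(Q_B)$,
$v\in H_0^1$ with $Q[\alpha]u-Q[1]v\in L_2$. For Lipschitz profiles it
is the usual domain ${\cal D}(Q_B)\oplus{\cal D}(Q_D)$. Eigenvalues
are counted with algebraic multiplicity.

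We assume that, for infinitely many pairs $(l_0,l_1)$, the spectra of
$\hat H_{l_0}[\alpha_0]$ and $\hat H_{l_1}[\alpha_1]$ coincide after
at most $n_0$ eigenvalues have been deleted from each. If $n_0>0$, we
also assume that the profiles have bounded variation.

\head{\ref{nogo}.1 The modulus of the profile}
For $\lambda>0$ let $G_{B,D}=(Q_{B,D}+\lambda)^{-1}$. Comparison with
$V=0$ gives $\tr G_{B,D}=O(\lambda^{-1/2})$ uniformly in $l$. By the
Cauchy--Schwarz inequality,
$\|G_D^{1/2}Q[\alpha]G_B^{1/2}\|\le\|\alpha\|_\infty$. Hence
$$
\Xi=G_DQ[\alpha]G_B,\qquad K=\Xi\alpha
$$
have trace norm $O(\lambda^{-1/2})$, uniformly in $l$. For large
$\lambda$, the equation $(\lambda-\hat H_l)(u,v)^T=(f_1,f_2)^T$ has
the unique solution
$$
v=(1-K)^{-1}(\Xi f_1+G_Df_2),\qquad u=G_B(f_1+\alpha v).
$$
The resolvent is thus of trace class. From
$\partial_\lambda\Xi=-G_D\Xi-\Xi G_B$ we get
$$
\tr(\lambda-\hat H_l)^{-1}=\tr G_B+\tr G_D+\partial_\lambda\ln\det(1-K).
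$$
By Lidskii's theorem \cite{Simon}, the trace of a trace class operator
is the sum of its eigenvalues. With the product formula for the
modified Bessel functions, the eigenvalues $\lambda_j$ of $\hat H_l$
therefore satisfy
$$
\sum_j\frac1{\lambda-\lambda_j}=\partial_\lambda\ln D_l[\alpha],\qquad
D_l[\alpha]=\lambda^{-\nu+\iota/2}I_\nu(\sqrt\lambda)
I_{\nu-\iota}(\sqrt\lambda)\det(1-K).
$$

By our assumption, $\mathcal R=D_{l_0}[\alpha_0]/D_{l_1}[\alpha_1]$ is
a rational function of degree at most $n_0$. It is asymptotic to
$\lambda^{l_1-l_0}$ as $\lambda\to\infty$. So $|l_0-l_1|\le n_0$, and
we may suppose that $m=l_0-l_1$ is the same for all pairs.

Put $\lambda=\nu^2\sigma$ with $\nu=l_1+\frac12\to\infty$ and
$\sigma>0$ fixed. We use the uniform asymptotics of $I_\nu$ and
$K_\nu$ \cite[\S10.41(ii)]{DLMF}. With
$\kappa(r)=(\sigma+r^{-2})^{1/2}$, they state that, up to constant
factors, $f_+=\sqrt r\,I_\nu(\sqrt\lambda\,r)$ and
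$f_-=\sqrt r\,K_\nu(\sqrt\lambda\,r)$ satisfy
\begin{equation}\label{debye}
f_\pm\sim\kappa^{-1/2}\exp\Big(\pm\nu\int_1^r\kappa\Big),\qquad
f_\pm'/f_\pm\sim\pm\nu\kappa,
\end{equation}
uniformly on $(0,1]$. In view of
$I_{\nu+1}(z)/I_\nu(z)=I_\nu'(z)/I_\nu(z)-\nu/z$, it follows that
$$
\lambda^m\mathcal R\longrightarrow
\left(\frac{\sqrt{1+\sigma}-1}{\sqrt{1+\sigma}+1}\right)^m .
$$
As in section \ref{cons}.2, a continuous limit of rational functions
of bounded degree is rational. Hence $m=0$, and $\mathcal R$ is the
quotient of the two Fredholm determinants.

We have $\det(1-K)=1-\tr K+O(\nu^{-2})$. In terms of the kernels
$G_{B,D}(r,r')$,
\begin{equation}\label{trK}
\tr K=\int_0^1\!\!\int_0^1\alpha(r)\alpha(r')
\left[\partial_rG_D\,\partial_rG_B+V(r)G_DG_B\right]dr\,dr'.
\end{equation}
Each kernel equals $f_+(r_<)[f_-(r_>)-cf_+(r_>)]$ divided by the
Wronskian, with $c=O(f_-(1)/f_+(1))$. Put $y=\nu\int_{r'}^r\kappa$. By
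\rf{debye}, the bracket in \rf{trK} is bounded by a constant times
$e^{-2|y|}\kappa(r)/\kappa(r')$. For fixed $y$ and $r'\in(0,1)$ it
tends to
$$
\frac14\left(1+\frac1{r'^2\kappa(r')^2}\right)e^{-2|y|}.
$$
We replace the variable $r$ by $y$ and use the Lebesgue
differentiation theorem and dominated convergence. The result is
$$
\nu\tr K\longrightarrow\frac14\int_0^1\alpha^2\,
\frac{r(2+\sigma r^2)}{(1+\sigma r^2)^{3/2}}\,dr .
$$
Consequently $4\nu(1-\mathcal R)$ tends to
$$
M(\sigma)=\int_0^1(\alpha_0^2-\alpha_1^2)\,
\partial_r\!\left(\frac{r^2}{\sqrt{1+\sigma r^2}}\right)dr .
$$

If $n_0=0$, then $\mathcal R=1$ and $M=0$. If $n_0>0$, then $M$ is
rational. It is holomorphic off $(-\infty,-1]$, and since the profiles
have bounded variation, partial integration gives
$|M(\sigma)|\le{\rm const}\,|\sigma/{\rm Im}\,\sigma|^{1/2}$. So $M$
has no poles. It tends to zero as $\sigma\to+\infty$, and again $M=0$.

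The Taylor coefficients of $M$ at $\sigma=0$ are non-zero multiples of
the moments $\int_0^1(\alpha_0^2-\alpha_1^2)r^{2j+1}dr$, $j\ge0$. By
the Weierstrass approximation theorem,
\begin{equation}\label{mod}
\alpha_0^2=\alpha_1^2\quad\mbox{almost everywhere}.
\end{equation}
For the positive profiles considered in \cite{GS}, this completes the
proof.

\head{\ref{nogo}.2 The sign of the profile}
For general profiles, \rf{mod} still allows a change of sign on an
arbitrary measurable set. To exclude it we look at the eigenvalues
near $\lambda=-k^2$, where $k=\nu/b$ and $b\in(0,1)$ is fixed. Put
$\lambda=-k^2-2kz$ and
$$
\vartheta[\alpha]=\int_b^1\frac{\alpha(r)\,r\,dr}{\sqrt{r^2-b^2}} .
$$
Appendix \ref{osc} shows that, in any fixed $z$-disk and for large
$l$, the eigenvalues are the zeros of a holomorphic function. Along a
subsequence of our mode numbers, this function converges uniformly to
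\begin{equation}\label{limit}
\cos\gamma\,\cos\vartheta[\alpha]
-\cos\left(2\phi_*+\gamma+2z\sqrt{1-b^2}\right).
\end{equation}
Here $\gamma=\iota\arccos b$, and the subsequence and the real number
$\phi_*$ do not depend on $\alpha$.

If $\cos\vartheta[\alpha_0]\neq\cos\vartheta[\alpha_1]$, the two
functions \rf{limit} have infinite and disjoint sets of zeros. By
Hurwitz's theorem, more than $n_0$ eigenvalues would then be unmatched
for large $l$. So the cosines agree for all $b$. Writing again
$\alpha_{0,1}=g\pm d$ and recalling \rf{mod}, we have
\begin{equation}\label{sign}
gd=0\ \mbox{ a.e.},\qquad\sin\vartheta[g]\,\sin\vartheta[d]=0 .
\end{equation}

In the variables $y=1-b^2$ and $y'=1-r^2$, the function
$\vartheta[f]=\frac12\int_0^yf(y')(y-y')^{-1/2}dy'$ is an Abel
integral, and it is continuous. Suppose that neither $g$ nor $d$
vanishes a.e., and let $y_g,y_d<1$ be the left ends of their supports.
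By symmetry we may take $y_g\le y_d$. Choose $y_1\in(y_d,1)$ with
$|\vartheta[d]|<\pi$ on $[0,y_1]$.

Let $(y_-,y_+)$ be a component of the subset of $(0,y_1)$ where
$\vartheta[d]\ne0$. Then $y_+>y_d$. By \rf{sign}, $\vartheta[g]$ is
constant on this component. Abel's inversion formula
$$
g(y)=\frac2\pi\,\partial_y\int_0^y\vartheta[g](y')(y-y')^{-1/2}dy'
$$
shows that $g$ coincides there a.e.\ with a real-analytic function.

This function is not identically zero. Otherwise
$\int_0^{y_-}g(y')(y-y')^{-1/2}dy'$ would be constant on the
component, and by analyticity for all $y>y_-$. Its expansion at
infinity would make all moments of $g$ on $(0,y_-)$ vanish. Then $g=0$
on $(0,y_+)$, which contradicts $y_g<y_+$.

So $g\ne0$ a.e.\ on each component, and $d=0$ a.e.\ there by
\rf{sign}. Hence $d\,\vartheta[d]=0$ a.e.\ on $(0,y_1)$, and
$$
0=\int_0^{y_1}d\,\vartheta[d]\,dy
=\frac14\int_0^{y_1}\!\!\int_0^{y_1}\frac{d(y)\,d(y')}{|y-y'|^{1/2}}\,dy\,dy'.
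$$
The kernel $|y|^{-1/2}$ has a strictly positive Fourier transform.
Thus $d=0$ a.e.\ on $(0,y_1)$, in contradiction to $y_d<y_1$. We have
proved the

\head{Spectral no-go theorem:}
{\it Let $\alpha_0,\alpha_1\in L^\infty(0,1)$ be real, and impose
either of the boundary conditions \rf{bc} on both operators. If
$\hat H_{l_0}[\alpha_0]$ and $\hat H_{l_1}[\alpha_1]$ have the same
eigenvalues, with algebraic multiplicities, for infinitely many pairs
$(l_0,l_1)$, then $\alpha_0=\alpha_1$ a.e.\ or $\alpha_0=-\alpha_1$
a.e. For profiles of bounded variation, the conclusion remains true if
the spectra agree only after deletion of a number of eigenvalues which
is bounded independently of the pair.}

\section{Concluding remarks\label{conclu}}

The formal and the spectral problem for the $\alpha^2$-dynamo have
different answers. The operator matrix admits exactly one family of
non-trivial Darboux partners which is independent of $l$, and this
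family appears already at order two. It does not give isospectral
dynamos, because \rf{A} does not preserve the boundary conditions
\rf{bc}. By the spectral no-go theorem, no other construction gives
them either. This includes the Gelfand--Levitan transformations
suggested in \cite{GS}. The profiles found in \cite{SG} can therefore
be only approximately isospectral.

Both theorems use several mode numbers. We have not classified the
intertwiners which exist only for an isolated pair $(l_0,l_1)$ or
whose order grows with $l$, nor those between equal profiles. We have
also not decided whether the spectra for finitely many $l$ determine
$\alpha$ up to sign, and we have proved no stability estimate.

\appendix
\section{Abel integrals with values in $\cF$\label{abel}}

For $f$ smooth on $[t_1,t_2]$ we prove the two statements used in
section \ref{cons}.3:
\begin{itemize}
\item[(i)] If $\cI[f](b^2)\in\cF$, then $f\in\cE_3$.
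\item[(ii)] If $\exp(2i\cI[f](b^2))\in\cF$, then $f$ is a finite sum
$\sum\varkappa_c\rho_c^{-1}$ with $4\varkappa_c\in\ZZ$.
\end{itemize}
Even elements of $\cF$ are rational in $x=b^2$ and
$s_i=\sqrt{t_i-x}$. The function $\cI[f]$ is holomorphic off the cut
$[t_1,\infty)$. The mean of its two boundary values vanishes for
$x>t_2$, and for $t_1<x<t_2$ it equals
$$
\cA f(x)=\int_x^{t_2}\frac{f(t)\,dt}{\sqrt{t-x}} .
$$
The Abel operator $\cA$ is injective and maps the polynomials onto
$s_2\CC[x]$. Elementary integration gives
\begin{equation}\label{ab}
\cA\rho_c^{-3}=\frac{2s_2}{(c-x)\sqrt{c-t_2}},\qquad
\partial_x\cA\rho_c^{-1}=-\frac{\sqrt{c-t_2}}{(c-x)s_2}.
\end{equation}

In case (i), the vanishing of the mean for $x>t_2$ shows that
$\cI[f]=p_1s_1+p_2s_2$ with rational functions $p_i(x)$. Hence
$\cA f=p_2s_2$. Since $\cA f=O(s_2)$, the function $p_2$ has no pole
in $[t_1,t_2]$. Now decompose $p_2$ into partial fractions, and use
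the first formula in \rf{ab} and its derivatives with respect to $c$.
This gives $f\in\cE_3$.

In case (ii), the same argument gives
$\partial_x\cI[f]=p_1/s_1+p_2/s_2$ and $\partial_x\cA f=p_2/s_2$. On
the Riemann surface of $\CC(x,s_1,s_2)$, the differential
$2i\,\partial_x\cI[f]\,dx$ is logarithmic. It therefore has only
simple poles, with integer residues. Adding its image under
$s_1\mapsto-s_1$, we see that the same is true of $4ip_2\,dx/s_2$.

At $x=t_2$ and $x=\infty$ this last differential has even order, so it
is regular there. Poles of $p_2$ in $[t_1,t_2)$ are excluded because
$\cA f$ is bounded. Thus $p_2$ is a linear combination of functions
$(c-x)^{-1}$ with $c\notin[t_1,t_2]$. The second formula in \rf{ab}
and $\cA f(t_2)=0$ give $f=\sum\varkappa_c\rho_c^{-1}$. The residues
over $x=c$ are $\pm4\varkappa_c$, which proves (ii).

\section{The limiting eigenvalue equation\label{osc}}

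We derive \rf{limit} for real $\alpha\in L^\infty$. Throughout, $b$ is
fixed, $k=\nu/b\to\infty$ and $\lambda=-k^2-2kz$. All estimates are
uniform for $z$ in a fixed disk. A solution is called regular if $u$
and $v$ are in $H^1$ near the origin and vanish there.

Put $w=v'-\alpha u'$ and
$$
\psi=\sqrt{\pi kr/2}\,J_\nu(kr),\qquad
\chi=-\sqrt{\pi kr/2}\,Y_\nu(kr),\qquad
\psi_1=\psi'/k,\qquad\chi_1=\chi'/k,
$$
so that $\psi_1\chi-\psi\chi_1=1$. We vary the constants by setting
$$
\binom{ku}{u'}=\Phi X_1,\qquad\binom{v}{w/k}=\Phi X_2,\qquad
\Phi=\begin{pmatrix}\psi&\chi\\ \psi_1&\chi_1\end{pmatrix},\qquad
X_j=\binom{a_j}{c_j}.
$$
The eigenvalue equation becomes
\begin{equation}\label{var}
X_1'=-\Sigma(2zX_1+\alpha X_2),\qquad
X_2'=-2z\Sigma X_2-\alpha(\Sigma_1+k^{-2}V\Sigma)X_1,
\end{equation}
where
$\Sigma=\left(\begin{smallmatrix}\psi\chi&\chi^2\\-\psi^2&-\psi\chi\end{smallmatrix}\right)$,
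and $\Sigma_1$ is formed in the same way from $\psi_1,\chi_1$. We
write $a=(a_1,a_2)$, $c=(c_1,c_2)$ and $r_*=b/2$.

We need two consequences of the uniform asymptotics of Bessel
functions \cite[\S\S10.19(ii), 10.20(i)]{DLMF}. First, on $[r_*,1]$,
\begin{equation}\label{airy}
|\psi|+|\psi_1|\le C|r-b|^{-1/4}\mathsf E,\qquad
|\chi|+|\chi_1|\le C|r-b|^{-1/4}\mathsf E^{-1},
\end{equation}
where $\mathsf E(r)=\exp(-k\int_r^b\sqrt{b^2/t^2-1}\,dt)$ for $r<b$,
and $\mathsf E=1$ for $r\ge b$. Second, let $\xi=\sqrt{1-b^2/r^2}$ and
$\phi=k\int_b^r\xi+\pi/4$. Then, locally uniformly on $(b,1]$,
\begin{equation}\label{deb2}
\Phi=\begin{pmatrix}\xi^{-1/2}\sin\phi&\xi^{-1/2}\cos\phi\\
\xi^{1/2}\cos\phi&-\xi^{1/2}\sin\phi\end{pmatrix}+o(1).
\end{equation}

{\it The interval $(0,r_*)$.} Here $V\ge3k^2$. The form of
$Q[1]+\lambda$ is therefore uniformly coercive in the norm
$\|f\|_*^2=\int_0^{r_*}(|f'|^2+V|f|^2)\,dr$. In the unknowns $(ku,v)$,
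the coupling terms $k\alpha$ and $k^{-1}Q[\alpha]$ are forms of norm
$O(1/k)$. By the Lax--Milgram lemma there is exactly one regular
solution with a given value $e=(ku,v)(r_*)\in\CC^2$, and it is
holomorphic in $z$. Extending the boundary value by $(r/r_*)^{l+1}$,
we find $\|ku\|_*+\|v\|_*\le C\sqrt k\,|e|$. In the same way,
$\|\psi\|_*\le C\sqrt k\,\psi(r_*)$.

The Wronskians with $\psi$ vanish at the origin, so that
\begin{align*}
c_1(r_*)&=\int_0^{r_*}(2zku+\alpha v)\psi\,dr,\\
c_2(r_*)&=\int_0^{r_*}\left[2zv\psi+k^{-1}\alpha(u'\psi'+Vu\psi)\right]dr .
\end{align*}
Both are $O(k^{-1}\psi(r_*)|e|)$. Since $e=a\psi+c\chi$ and
$\psi\chi=O(1)$ at $r_*$, the regular solutions are parametrized by
$a(r_*)$, and $|c(r_*)|\le Ck^{-1}\mathsf E(r_*)^2|a(r_*)|$.

{\it The interval $(r_*,b)$.} By \rf{var} and \rf{airy},
$$
|a'|+\mathsf E^{-2}|c'|\le C|r-b|^{-1/2}(|a|+\mathsf E^{-2}|c|).
$$
As $\mathsf E$ increases, Gronwall's inequality gives
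$|a|+\mathsf E^{-2}|c|\le C|a(r_*)|$. Moreover,
$\mathsf E(t)/\mathsf E(r)\to0$ for $t<r\le b$. Integrating the bound
for $c'$, we get $\mathsf E^{-2}c=o(|a(r_*)|)$ at each point of
$[r_*,b]$.

Thus $a$ solves a $2\times2$ system whose coefficients are bounded in
$L^1$, up to a source term which is $o(|a(r_*)|)$ in $L^1$. The map
$a(r_*)\mapsto a(b)$ and its inverse are therefore bounded. We may
parametrize the regular solutions by $a(b)$, holomorphically in $z$,
and then $c(b)=o(|a(b)|)$.

{\it The interval $(b,1)$.} The coefficients of \rf{var} are dominated
by $C(r-b)^{-1/2}$. By \rf{deb2} and the Riemann--Lebesgue lemma,
$\Sigma$ and $\Sigma_1$ converge weakly to $\mathsf J/(2\xi)$ and
$\xi\mathsf J/2$, where
$\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Also $k^{-2}V\to1-\xi^2$. The solutions are bounded and
equicontinuous, so they converge uniformly to those of the averaged
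system
$$
(X_1\pm X_2)'=-\frac{2z\pm\alpha}{2\xi}\,\mathsf J\,(X_1\pm X_2),
\qquad c(b)=0 .
$$

Choose a subsequence on which $\phi(1)\to\phi_*$ modulo $2\pi$. Put
$s=\sqrt{1-b^2}$, which equals both $\xi(1)$ and $\int_b^1dr/\xi$, and
let
$$
a_\pm=a_1(b)\pm a_2(b),\qquad
\phi_\pm=\phi_*+sz\pm\tfrac12\vartheta[\alpha].
$$
At $r=1$ we obtain
$$
ku\pm v\longrightarrow a_\pm s^{-1/2}\sin\phi_\pm,\qquad
u'\pm w/k\longrightarrow a_\pm s^{1/2}\cos\phi_\pm .
$$
Since $l/k\to b$, the boundary conditions \rf{bc} become in the limit
$$
a_+\sin(\phi_++\gamma)+a_-\sin(\phi_-+\gamma)=0,\qquad
a_+\sin\phi_+-a_-\sin\phi_-=0,
$$
with $\gamma=\iota\arccos b$. Up to sign, the determinant of this
system is \rf{limit}.

\end{document}
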